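\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sig}{\Sigma_1^*}
\newcommand{\tth}{\tilde{\theta}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rank}

\title{Local Identifiability of Deep ReLU Neural Networks:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the weights of a ReLU network be read off from their products along paths? Up to rescaling, they can, by a rational formula that is smooth on an open subset of the whole path space. We use this formula to give a short proof of the local identifiability theorem of Bona-Pellissier, Malgouyres and Bachoc. Under the original hypotheses, we obtain: 1/ the smooth manifold structure of the set of lifted parameters, with its atlas; 2/ the geometric characterization of local identifiability from a finite sample; and 3/ the necessary and the sufficient rank conditions. Beyond elementary calculus, the proof uses only one application of the implicit function theorem.
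\end{abstract}

\section{Introduction}

\subsection{Context and motivations}

Rescaling a hidden neuron of a ReLU network by a positive factor does not change the function it computes. The outputs $f_\theta(X)$ on a finite sample $X$ can therefore determine the parameter $\theta$ only up to such rescalings. When they do so among the parameters close to $\theta$, one says that $\theta$ is locally identifiable from $X$.

Bona-Pellissier, Malgouyres and Bachoc \cite{BMB22} characterized this property using the lifting $\phi(\theta)$, the array of products of parameters along paths. They proved that the liftings of nondegenerate parameters form a smooth manifold $\Sig$, and that local identifiability holds exactly when $\phi(\theta)$ is isolated in the intersection of $\Sig$ with a certain affine space. From this they deduced a necessary condition and a sufficient condition, both expressed by matrix ranks.

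Most of their proof concerns the local parameterizations $\psi^\theta$ of $\Sig$. Separate arguments show that $\psi^\theta$ is injective, that its inverse is continuous, that its image is open in $\Sig$, that its differential is injective, and that the transition maps are smooth. These rest on earlier results about nonzero paths and the fibers of $\phi$. Here we write down the inverse of $\psi^\theta$, and all five properties follow from one identity.

\subsection{Existing work on liftings and identifiability}

\paragraph{Identifiability:} Stock and Gribonval \cite{SG} introduced the lifting with biases. They showed that it linearizes the network locally and, together with the signs, characterizes the rescaling classes of admissible parameters. The four theorems proved below, and the objects in their statements, are due to \cite{BMB22}. Later work describes the local fibers of $\theta\mapsto f_\theta(X)$ through the rank of its Jacobian, for almost every $\theta$ \cite{BMB24,GL}. The theorems of \cite{BMB22} also cover parameters at which this rank is not locally constant. We know of no complete proof of them other than the original one.

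\paragraph{Geometry of the lifting:} Meng et al.\ \cite{Meng} obtain coordinates modulo rescaling from ``skeleton'' weights and basis paths. The quotient by rescalings is studied through quiver moduli in \cite{ABHR} and through invariant theory in \cite{LNV}. The rank of $D\phi$ at parameters without zero entries is computed, for general acyclic networks, by Marcotte, Gribonval and Peyr\'e \cite{MGP}. Verbockhaven \cite{Ver} gives an elementary inductive proof. That computation corresponds to the injectivity of $D\psi^\theta$ at such parameters, which is one of the five properties above.

\paragraph{Ideas used here:} The rescaling factors \eqref{eq:lambda} come from \cite[Appendix C]{BMB22}. That appendix also expresses a weight as a quotient of path products, along a path chosen according to the point under study. Attaching a lifting to each neuron is a device of Gonon et al.\ \cite{Gonon}. Our inverse applies, layer after layer, the usual recovery of the factors of a rank-one matrix from a nonzero column.

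\subsection{Contributions}

\paragraph{1/} We give an inversion formula for $\phi$ (Proposition \ref{prop:inverse}). Its denominators are squared norms of vectors of path products, so a single formula serves on a whole chart, whichever weights vanish. It is also smooth off $\Sig$, so the chain rule applies to it.

\paragraph{2/} We deduce Theorems 7--10 of \cite{BMB22}, which are Theorems \ref{thm:manifold}--\ref{thm:suff} below. The proof quotes no result on neural networks. It needs no selection of nonzero input paths, no partial derivatives of $\phi$, no sequential arguments, and no auxiliary diffeomorphisms of the path space.

\paragraph{3/} As a by-product, the recursive notation gives a polynomial-time computation of the rank $R_A$ in the necessary condition. An efficient computation of this rank was left open in \cite[Section 5]{BMB22}.

\subsection{Overview of the article}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:manifold} presents the inversion formula and the manifold theorem, Section \ref{sec:main} the identifiability conditions, and Section \ref{sec:num} the computation of the ranks. Appendices \ref{app:lifting}--\ref{app:cond} contain the entire proof of the four theorems, and Appendix \ref{app:num} treats the by-product.

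\section{ReLU networks, lifting and rescaling}\label{sec:setting}

\subsection{ReLU networks}

Let $V_0,\dots,V_L$ be the layers of neurons, with $L\geq2$ and $N_l=|V_l|$. The set $E$ contains every edge $u\to v$ from one layer to the next. We write $H=V_1\cup\dots\cup V_{L-1}$ for the hidden neurons and $B=H\cup V_L$. A parameter $\theta\in\Theta=\RR^E\times\RR^B$ consists of weights $w_{u\to v}$ and biases $b_v$. Those of a second parameter $\tth$ carry a tilde.

Given an input $x\in\RR^{V_0}$, set $h_u=x_u$ for $u\in V_0$, and
\[
z_v=\sum_{u\in V_{l-1}}w_{u\to v}h_u+b_v\quad(v\in V_l,\ l\geq1),\qquad h_v=\max(z_v,0)\quad(v\in H).
\]
The output is $f_\theta(x)=(z_v)_{v\in V_L}$. A sample is a matrix $X\in\RR^{n\times V_0}$ with rows $x^1,\dots,x^n$, and $f_\theta(X)\in\RR^{n\times V_L}$ has rows $f_\theta(x^i)$.

\subsection{The operators \texorpdfstring{$\phi$ and $\alpha$}{phi and alpha}}

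Let $\beta$ denote the empty path. Put $\cQ_0=\{\beta\}$ and $\cQ_l=(\cQ_{l-1}\times V_{l-1})\cup\{\beta\}$. Thus $\cQ_l$ consists of $\beta$ and the paths $(v_k,\dots,v_{l-1})\in V_k\times\dots\times V_{l-1}$ with $0\leq k<l$. For $l\geq1$, a vector $y\in\RR^{\cQ_l}$ splits into a scalar $y[\beta]$ and one block $y[u]\in\RR^{\cQ_{l-1}}$ for each $u\in V_{l-1}$.

To each neuron $v\in V_l$ we attach a vector $\Phi_v=\Phi_v(\theta)\in\RR^{\cQ_l}$. It is $1$ for an input neuron, and otherwise
\begin{equation}\label{eq:Phi}
\Phi_v[u]=w_{u\to v}\,\Phi_u,\qquad \Phi_v[\beta]=b_v.
\end{equation}
With $\cP=\cQ_L$, the \emph{lifting} $\phi(\theta)\in\RR^{\cP\times V_L}$ is the matrix with columns $\Phi_v$, $v\in V_L$. Its entry in row $(v_k,\dots,v_{L-1})$ and column $v_L$ is $w_{v_k\to v_{k+1}}\cdots w_{v_{L-1}\to v_L}$, multiplied by $b_{v_k}$ if $k\geq1$. Row $\beta$ holds the output biases. This is the polynomial map $\phi$ of \cite{BMB22}.

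For an input $x$, let $a_u=x_u$ if $u\in V_0$ and $a_u=\mathbf 1_{\{z_u\geq0\}}$ if $u\in H$. Define $\alpha^l\in\RR^{\cQ_l}$ by
\begin{equation}\label{eq:alpha}
\alpha^0=1,\qquad \alpha^l[u]=a_u\,\alpha^{l-1},\qquad \alpha^l[\beta]=1.
\end{equation}
The entry of $\alpha^l$ at a path is the product of the $a_u$ along it. The \emph{activation matrix} $\alpha(X,\theta)\in\RR^{n\times\cP}$ has as its $i$th row the vector $\alpha^L$ of the input $x^i$. We let $\Delta_X$ be the union of the boundaries of the level sets of $\theta\mapsto\alpha(X,\theta)$. In other words, $\theta\notin\Delta_X$ means that this map is constant near $\theta$.

\subsection{Rescaling of the parameters}

A \emph{rescaling} is a family $\lambda=(\lambda_v)$ of nonzero reals indexed by the neurons, with $\lambda_v=1$ for $v\notin H$. The parameter $\lambda\cdot\theta$ has weights $\lambda_vw_{u\to v}/\lambda_u$ and biases $\lambda_vb_v$. We write $\theta\sim\tth$ if $\theta=\lambda\cdot\tth$ for some rescaling $\lambda$ and the two parameters have the same signs entry by entry. The sign condition is automatic when all $\lambda_v$ are positive.

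Let $S$ be the set of parameters for which some hidden neuron has all its outgoing weights zero, or has all its incoming weights and its bias zero. This set is closed, and rescalings preserve both $S$ and its complement. The following facts are standard (compare \cite{SG,BMB22}), and Appendix \ref{app:lifting} proves them.

\begin{prop}\label{prop:basic}
Let $\theta\in\Theta$.
\begin{enumerate}
\item[(a)] For every sample $X$, we have $f_\theta(X)=\alpha(X,\theta)\phi(\theta)$.
\item[(b)] For every rescaling $\lambda$, we have $\phi(\lambda\cdot\theta)=\phi(\theta)$.
\item[(c)] If $\theta\notin S$, then $\Phi_u(\theta)\neq0$ for all $u\in V_0\cup H$.
\end{enumerate}
\end{prop}

\subsection{Local identifiability}

\begin{df}\label{def:ident}
The parameter $\theta$ is \emph{locally identifiable from $X$} if every $\tth$ in some ball around $\theta$ with $f_{\tth}(X)=f_\theta(X)$ satisfies $\theta\sim\tth$. It is \emph{globally identifiable from $X$} if every $\tth\in\Theta$ with $f_{\tth}(X)=f_\theta(X)$ satisfies $\theta'\sim\tth$ for some $\theta'$ obtained from $\theta$ by permuting neurons within hidden layers.
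\end{df}

\section{The smooth manifold \texorpdfstring{$\Sig$}{Sigma}}\label{sec:manifold}

Set $\Sig=\phi(\Theta\setminus S)$, and fix $\theta\notin S$. For each $u\in H$, choose an outgoing edge $u\to s(u)$ whose weight has maximal absolute value. We shall only use that $w_{u\to s(u)}\neq0$. Call these edges \emph{frozen}, and let $F_\theta$ be the set of all other edges. The number of remaining parameters is
\[
d=|F_\theta|+|B|=|E|+N_L=N_0N_1+\dots+N_{L-1}N_L+N_L.
\]
The affine injection $\rho_\theta:\RR^{F_\theta}\times\RR^B\to\Theta$ completes a vector $\tau$ by giving the frozen edges their weights in $\theta$. Define $\tau_\theta$ by $\rho_\theta(\tau_\theta)=\theta$, and put
\[
U_\theta=\rho_\theta^{-1}(\Theta\setminus S),\qquad \psi^\theta=\phi\circ\rho_\theta|_{U_\theta},\qquad \cV_\theta=\psi^\theta(U_\theta).
\]
The set $U_\theta$ is open and contains $\tau_\theta$.

To invert $\psi^\theta$, we read \eqref{eq:Phi} backwards. A frozen weight is known, so dividing by it recovers $\Phi_u$ from $\Phi_{s(u)}$. Once all these vectors are known, $w_{u\to v}$ is the ratio of the parallel vectors $\Phi_v[u]$ and $\Phi_u$. Accordingly, for an \emph{arbitrary} matrix $\eta\in\RR^{\cP\times V_L}$, we define vectors $y_v$, from the last layer to the first, by
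\begin{equation}\label{eq:y}
y_v=\text{column $v$ of $\eta$}\quad(v\in V_L),\qquad y_u=\frac{y_{s(u)}[u]}{w_{u\to s(u)}}\quad(u\in H),\qquad y_u=1\quad(u\in V_0).
\end{equation}
These are affine functions of $\eta$. On the open set $\Omega_\theta=\{\eta: y_u\neq0\text{ for all }u\in H\}$, the formulas
\begin{equation}\label{eq:pi}
\pi_\theta(\eta)_{u\to v}=\frac{\langle y_v[u],y_u\rangle}{\langle y_u,y_u\rangle}\quad(u\to v\in F_\theta),\qquad \pi_\theta(\eta)_v=y_v[\beta]\quad(v\in B)
\end{equation}
therefore define a $C^\infty$ map $\pi_\theta:\Omega_\theta\to\RR^{F_\theta}\times\RR^B$.

When $\eta$ is the lifting of some $\tth$, this procedure returns the rescaling of $\tth$ that has the prescribed frozen weights. Its factors $\lambda_v=\lambda_v(\tth)$ are the polynomials in $\tth$ given by
\begin{equation}\label{eq:lambda}
\lambda_v=1\quad(v\notin H),\qquad \lambda_u=\lambda_{s(u)}\,\frac{\tilde w_{u\to s(u)}}{w_{u\to s(u)}}\quad(u\in H).
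\end{equation}

\begin{prop}[Inversion formula]\label{prop:inverse}
Let $\theta,\tth\notin S$. Then $\phi(\tth)\in\Omega_\theta$ if and only if all the $\lambda_v(\tth)$ are nonzero, and in that case
\begin{equation}\label{eq:key}
\rho_\theta\big(\pi_\theta(\phi(\tth))\big)=\lambda(\tth)\cdot\tth.
\end{equation}
\end{prop}

\begin{thm}\label{thm:manifold}
The set $\Sig$ is a smooth embedded submanifold of $\RR^{\cP\times V_L}$ of dimension $d$, with atlas $(\cV_\theta,(\psi^\theta)^{-1})_{\theta\notin S}$. Moreover, $\cV_\theta=\Sig\cap\Omega_\theta$, and $(\psi^\theta)^{-1}$ is the restriction of $\pi_\theta$ to this set.
\end{thm}

Appendix \ref{app:manifold} proves both statements.

\section{Main results: conditions for local identifiability}\label{sec:main}

Fix a sample $X$ and a parameter $\theta\notin S\cup\Delta_X$. Let $A:\RR^{\cP\times V_L}\to\RR^{n\times V_L}$ be the linear map $\eta\mapsto\alpha(X,\theta)\eta$, and set
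\[
N(X,\theta)=\phi(\theta)+\Ker A,\qquad g=A\circ\psi^\theta,\qquad Z=\{\tau\in U_\theta: g(\tau)=g(\tau_\theta)\}.
\]
The geometric characterization of \cite{BMB22} is the equivalence of i) and ii) below. Item iii) restates it in the chart.

\begin{thm}\label{thm:geom}
For every sample $X$ and every $\theta\notin S\cup\Delta_X$, the following are equivalent.
\begin{enumerate}
\item[i)] $\theta$ is locally identifiable from $X$.
\item[ii)] Some open ball centered at $\phi(\theta)$ meets $\Sig\cap N(X,\theta)$ only at $\phi(\theta)$.
\item[iii)] $\tau_\theta$ is an isolated point of $Z$.
\end{enumerate}
\end{thm}

Let $\Gamma=Dg(\tau_\theta)=A\circ D\psi^\theta(\tau_\theta)$, and write $R_A=\rk A$ and $R_\Gamma=\rk\Gamma$. Then $R_\Gamma\leq\min(R_A,d)$. The two conditions of \cite{BMB22} are
\[
C_N:\quad R_\Gamma<R_A\ \text{ or }\ R_\Gamma=d,\qquad\qquad C_S:\quad R_\Gamma=d.
\]

\begin{thm}[Necessary condition]\label{thm:nec}
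Let $\theta\notin S\cup\Delta_X$. If $C_N$ fails, then $\theta$ is neither locally nor globally identifiable from $X$.
\end{thm}

\begin{thm}[Sufficient condition]\label{thm:suff}
Let $\theta\notin S\cup\Delta_X$. If $C_S$ holds, then $\theta$ is locally identifiable from $X$.
\end{thm}

The proofs are in Appendix \ref{app:cond}. Condition $C_S$ says that $g$ is an immersion at $\tau_\theta$. The failure of $C_N$ says that $g$ is a submersion at $\tau_\theta$ into $\Ima A$, a space of dimension less than $d$.

\section{Computing the ranks}\label{sec:num}

The matrix $\alpha(X,\theta)$ has one column per path, but its rank can be found without forming it. For $0\leq l<L$, let $G_l\in\RR^{n\times V_l}$ have as its $i$th row the values $(a_u)_{u\in V_l}$ for the input $x^i$. Let $J$ be the $n\times n$ matrix of ones and $\odot$ the entrywise product. Put
\[
K_0=J,\qquad K_l=(G_{l-1}G_{l-1}^T)\odot K_{l-1}+J\quad(1\leq l\leq L).
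\]

\begin{prop}\label{prop:ranks}
Let $\theta\notin S\cup\Delta_X$. Then $\Gamma$ is the differential of $\tau\mapsto f_{\rho_\theta(\tau)}(X)$ at $\tau_\theta$, and
\[
R_A=N_L\rk\alpha(X,\theta)=N_L\rk K_L.
\]
\end{prop}

The description of $\Gamma$ and the first equality are in \cite{BMB22}. The matrix $K_L$ is a version with biases of the neural path kernel of Lakshminarayanan and Singh \cite{LS20,LS21}, who found its layerwise product structure. After a forward pass, forming $K_L$ and applying Gaussian elimination gives $R_A$ in $O(n^2(N_0+\dots+N_{L-1})+n^3)$ operations. This count is for exact arithmetic; we do not study rounding errors.

\section{Conclusion}

The local identifiability theory of \cite{BMB22} follows from identity \eqref{eq:key}. Restricted to parameters with the prescribed frozen weights, this identity inverts $\psi^\theta$. Applied to the other parameters, it shows that the chart covers an open part of $\Sig$ and describes the fibers of $\phi$. What remains is to decide whether a point is isolated in a level set of a polynomial map. As in \cite{BMB22}, the rank conditions leave this undecided when $R_\Gamma<\min(R_A,d)$.

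\appendix

\section{The lifting}\label{app:lifting}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Each item is an induction on the layer.

(a) We have $h_u=a_u\langle\alpha^0,\Phi_u\rangle$ on $V_0$. If $h_u=a_u\langle\alpha^{l-1},\Phi_u\rangle$ on $V_{l-1}$, then \eqref{eq:Phi} and \eqref{eq:alpha} give, for $v\in V_l$,
\[
z_v=\sum_{u\in V_{l-1}}\langle a_u\alpha^{l-1},w_{u\to v}\Phi_u\rangle+b_v=\langle\alpha^l,\Phi_v\rangle.
\]
For $l<L$, the relation $h_v=a_vz_v$ continues the induction. For $l=L$, this is the claim.

(b) The identity $\Phi_v(\lambda\cdot\theta)=\lambda_v\Phi_v(\theta)$ holds on $V_0$ and passes to the next layer by \eqref{eq:Phi}. On $V_L$ we have $\lambda_v=1$.

(c) The claim holds on $V_0$. A hidden neuron $v$ has a nonzero bias or a nonzero incoming weight. So by \eqref{eq:Phi}, $\Phi_v\neq0$ as soon as the vectors of the previous layer are nonzero.
\end{proof}

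\section{The inversion formula and the manifold structure}\label{app:manifold}

From now on we drop the index $\theta$ from $\rho,\psi,\pi,U,\cV$ and $\Omega$.

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Take $\eta=\phi(\tth)$ in \eqref{eq:y}, and write $\tilde\Phi_v=\Phi_v(\tth)$. We claim that
\[
y_v=\lambda_v\tilde\Phi_v\qquad\text{for every neuron }v.
\]
This holds by definition on $V_0$ and $V_L$. If it holds for $s(u)$, then it holds for $u\in H$, because
\[
y_u=\frac{\lambda_{s(u)}\tilde\Phi_{s(u)}[u]}{w_{u\to s(u)}}=\frac{\lambda_{s(u)}\tilde w_{u\to s(u)}}{w_{u\to s(u)}}\,\tilde\Phi_u=\lambda_u\tilde\Phi_u.
\]
This proves the claim. By Proposition \ref{prop:basic}(c), it follows that $\eta\in\Omega$ exactly when no $\lambda_u$ vanishes. In that case, for every edge $u\to v$ and every $v\in B$,
\[
y_v[u]=\lambda_v\tilde w_{u\to v}\tilde\Phi_u=\frac{\lambda_v\tilde w_{u\to v}}{\lambda_u}\,y_u,\qquad y_v[\beta]=\lambda_v\tilde b_v.
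\]
Hence \eqref{eq:pi} returns the biases and the unfrozen weights of $\lambda\cdot\tth$. The frozen weights of $\lambda\cdot\tth$ are those of $\theta$, by \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Let $\tau\in U$. For $\tth=\rho(\tau)$, all the factors \eqref{eq:lambda} equal $1$. Since $\rho$ is injective, Proposition \ref{prop:inverse} gives
\[
\psi(\tau)\in\Omega\qquad\text{and}\qquad\pi(\psi(\tau))=\tau.
\]
Conversely, let $\eta=\phi(\tth)\in\Omega$ with $\tth\notin S$. Then $\rho(\pi(\eta))=\lambda\cdot\tth\notin S$, so by Proposition \ref{prop:basic}(b),
\[
\pi(\eta)\in U\qquad\text{and}\qquad\psi(\pi(\eta))=\eta.
\]
Thus $\cV=\Sig\cap\Omega$, which is open in $\Sig$, and $\psi:U\to\cV$ is a homeomorphism with inverse $\pi|_{\cV}$. Differentiating $\pi\circ\psi=\mathrm{id}_U$ shows that $\psi$ is an immersion. The sets $\cV_\theta$ cover $\Sig$ because $\phi(\theta)=\psi^\theta(\tau_\theta)$, so $\Sig$ is an embedded submanifold of dimension $d$. The transition maps are the compositions $\pi_\theta\circ\psi^{\theta'}$, which are smooth.
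\end{proof}

\section{The identifiability conditions}\label{app:cond}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Write $N=N(X,\theta)$. The factors \eqref{eq:lambda} are continuous in $\tth$ and equal $1$ at $\theta$. So on every small enough open ball $W$ around $\theta$, we have $\tth\notin S$, $\alpha(X,\tth)=\alpha(X,\theta)$, and $\lambda_v(\tth)>0$ for all $v$. For $\tth\in W$,
\begin{align}
f_{\tth}(X)=f_\theta(X)\quad&\Longleftrightarrow\quad\phi(\tth)\in N,\label{eq:outputs}\\
\theta\sim\tth\quad&\Longleftrightarrow\quad\phi(\tth)=\phi(\theta).\label{eq:orbit}
\end{align}
Indeed, \eqref{eq:outputs} follows from Proposition \ref{prop:basic}(a), and the direct implication in \eqref{eq:orbit} from Proposition \ref{prop:basic}(b). For the converse, apply $\rho\circ\pi$ to $\phi(\tth)=\phi(\theta)$. By \eqref{eq:key} this gives $\lambda(\tth)\cdot\tth=\theta$, with positive factors.

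Therefore i) holds if and only if $\phi(W)\cap N=\{\phi(\theta)\}$ for some such $W$. The sets $\phi(W)$ form a base of neighborhoods of $\phi(\theta)$ in $\Sig$. They shrink to $\phi(\theta)$ by continuity, and $\phi(W)$ contains $\psi(\rho^{-1}(W))$, which is an open neighborhood of $\phi(\theta)$ in $\Sig$ by Theorem \ref{thm:manifold}. So i) is equivalent to ii).

Finally, $\psi$ maps $Z$ homeomorphically onto the open subset $\cV\cap N$ of $\Sig\cap N$, and sends $\tau_\theta$ to $\phi(\theta)$. So ii) is equivalent to iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
If $C_N$ fails, then $R_\Gamma=R_A<d$. The smooth map $g$ takes its values in $\Ima A$, and its differential $\Gamma$ at $\tau_\theta$ is onto that space. By the implicit function theorem, $Z$ is, near $\tau_\theta$, a manifold of dimension $d-R_A\geq1$. So $\tau_\theta$ is not isolated in $Z$, and $\theta$ is not locally identifiable by Theorem \ref{thm:geom}.

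For $\tau\in Z$ near $\tau_\theta$, the parameters $\rho(\tau)$ all produce the outputs $f_\theta(X)$, by \eqref{eq:outputs}. They have infinitely many distinct liftings, since $\psi$ is injective. The rescalings of the permutations of $\theta$ have only finitely many liftings, by Proposition \ref{prop:basic}(b). So $\theta$ is not globally identifiable either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
If $R_\Gamma=d$, there is $c>0$ with $\|\Gamma t\|\geq c\|t\|$ for all $t$. Then $g(\tau_\theta+t)-g(\tau_\theta)=\Gamma t+o(\|t\|)$ is nonzero for all small $t\neq0$. So $\tau_\theta$ is isolated in $Z$, and Theorem \ref{thm:geom} applies.
\end{proof}

\section{Computing the ranks}\label{app:num}

\begin{proof}[Proof of Proposition \ref{prop:ranks}]
Since $\theta\notin\Delta_X$, Proposition \ref{prop:basic}(a) gives $f_{\rho(\tau)}(X)=g(\tau)$ near $\tau_\theta$, which identifies $\Gamma$. The map $A$ applies $\alpha(X,\theta)$ to each of $N_L$ columns separately, so $R_A=N_L\rk\alpha(X,\theta)$. By \eqref{eq:alpha}, for any two inputs $x$ and $x'$,
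\[
\langle\alpha^l(x),\alpha^l(x')\rangle=\Big(\sum_{u\in V_{l-1}}a_u(x)a_u(x')\Big)\langle\alpha^{l-1}(x),\alpha^{l-1}(x')\rangle+1.
\]
By induction, $K_L=\alpha(X,\theta)\alpha(X,\theta)^T$, and this matrix has the same rank as $\alpha(X,\theta)$.
\end{proof}

\end{document}
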